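\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prb}{Problem}
\newcommand{\ff}{\mathcal F}
\newcommand{\aaa}{\mathcal A}
\newcommand{\bb}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\hh}{\mathcal H}
\newcommand{\sss}{\mathcal S}
\newcommand{\ee}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\by}{\mathbf y}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{Diversity of families with bounded matching number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The {\it $s$-diversity} of a family $\ff\subset\binom{[n]}k$ is the least number of its members that are missed by an $s$-element set. We study its maximum over the families with no $s+1$ pairwise disjoint members. For all $k$ and $s$ we find this maximum when $n\ge Cks$, which solves a problem of Frankl and Kupavskii. For large $k$ and $s$ we find it exactly when $n\ge(1+\eps)ks$. The construction that is optimal for large $n$ stays optimal down to $n\approx1.631\,ks$, and below this point infinitely many other constructions take over in turn. The tools include an approximation theorem of Dinur--Friedgut type with optimal dependence on $s$, and a sharp tail inequality for Poisson sums.
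\end{abstract}
\maketitle

\section{Introduction and main results}

For $\ff\subset\binom{[n]}k$ and $R\subset[n]$, write $\ff(\bar R):=\{F\in\ff:F\cap R=\emptyset\}$. The {\it $s$-diversity} of $\ff$ is
$$\gamma_s(\ff):=\min_{|R|=s}|\ff(\bar R)|.$$
The {\it matching number} $\nu(\ff)$ is the largest number of pairwise disjoint members of $\ff$. The obvious way to have $\nu(\ff)\le s$ is to be covered by $s$ elements, and $\gamma_s(\ff)$ is the distance from $\ff$ to such a family. How large can it be, given that $\nu(\ff)\le s$?

For $s=1$ this is Katona's question on the diversity of intersecting families. The answer is $\binom{n-3}{k-2}$ if $n$ is large enough. This was shown for $n\ge6k^3$ by Lemons and Palmer \cite{LP}, for $n\ge Ck$ by Kupavskii \cite{Kup}, for $n>36k$ by Frankl and Wang \cite{FW}, and recently for $n\ge\max\{4k,6000\}$ by Zhang \cite{Zh}. Huang \cite{Hu} found larger examples for $n/k$ below $2+\sqrt3$.

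For general $s$ and $n\ge k(s+1)$, the natural examples are
$$\aaa_j:=\Big\{A\in\binom{[n]}k:|A\cap[j(s+1)-1]|\ge j\Big\},\qquad 1\le j\le k.$$
They satisfy $\nu(\aaa_j)=s$, and the Erd\H os Matching Conjecture asserts that $\aaa_1$ or $\aaa_k$ is the largest family with this property. For $\aaa_j$ the minimum defining $\gamma_s$ is attained at $R=[s]$, so that
$$D_j:=\gamma_s(\aaa_j)=\sum_{i\ge j}\binom{(j-1)(s+1)}i\binom{n-j(s+1)+1}{k-i}.$$
Frankl and Kupavskii introduced $s$-diversity in \cite{FKemc}, where they proved the Matching Conjecture for $n\ge\frac53ks$ and large $s$. They proposed the bound $\gamma_s(\ff)\le\max\{D_2,D_k\}$ and later confirmed it for large $n$.

\begin{thm}[\cite{FK}]
If $\ff\subset\binom{[n]}k$, $\nu(\ff)=s$ and $n>n_0(k,s)$, then $\gamma_s(\ff)\le D_2$.
\end{thm}

Problem~1 of \cite{FK} asks for the same conclusion when $n\ge Cks$. Our first theorem solves it.

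\begin{thm}\label{thmlin}
There is an absolute constant $C$ such that the following holds for all $k\ge2$, $s\ge1$ and $n\ge Cks$. If $\ff\subset\binom{[n]}k$ and $\nu(\ff)\le s$, then $\gamma_s(\ff)\le D_2$. In case of equality, $\ff$ is contained in a copy of $\aaa_2$.
\end{thm}

For large $k$ and $s$ we determine the maximum in almost the whole range $n\ge k(s+1)$. This is the main result of the paper.

\begin{thm}\label{thmmain}
For every $\eps>0$ there is $s_0$ such that the following holds for all $k,s\ge s_0$ and $n\ge(1+\eps)ks$. If $\ff\subset\binom{[n]}k$ and $\nu(\ff)\le s$, then
$$\gamma_s(\ff)\le\max_{2\le j\le k}D_j.$$
In case of equality, $\ff$ is contained in a copy of some $\aaa_j$.
\end{thm}

To see which $j$ is the best, put
$$\pi_j(\lambda):=\Pr\big[\mathrm{Poisson}((j-1)\lambda)\ge j\big],\qquad M(\lambda):=\max_{j\ge2}\pi_j(\lambda)\quad(0<\lambda<1).$$
Suppose that $k,s\to\infty$ and $ks/n\to\lambda$. Then $D_j/\binom{n-s}k\to\pi_j(\lambda)$ for each $j$. For $\lambda<1$ both of these quantities are $O_\lambda(1/j)$, by Chebyshev's inequality. Since $\pi_j(1)<1/2$ and $\pi_j(1)\to1/2$, the best $j$ tends to infinity as $\lambda\to1$. The first change of $j$ gives the best constant in Theorem~\ref{thmlin} for large $k$ and $s$.

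\begin{cor}
Let $\lambda_0=0.613\ldots$ be the root of $e^\lambda(1+\lambda)=1+2\lambda+2\lambda^2$ in $(0,1)$, and put $c_0:=1/\lambda_0=1.631\ldots$ Fix $\eps>0$ and let $k,s$ be large. If $n\ge(c_0+\eps)ks$, then $\nu(\ff)\le s$ implies $\gamma_s(\ff)\le D_2$. If $k(s+1)\le n\le(c_0-\eps)ks$, then $D_3>D_2$.
\end{cor}
\begin{proof}
The ratio $\pi_{j+1}'/\pi_j'=\lambda e^{-\lambda}(\frac j{j-1})^j$ is strictly increasing on $(0,1]$, and hence so is $\pi_{j+1}/\pi_j$. Thus $\pi_2>\pi_3$ to the left of $\lambda_0$ and $\pi_2<\pi_3$ to the right. The ratio of derivatives is less than $1$ for $j\ge6$ and $\lambda\le0.62$. At $\lambda=0.62$ the values $\pi_3,\ldots,\pi_6$ round to $0.129$, $0.119$, $0.106$, $0.094$. Therefore $\pi_3>\pi_4>\cdots$ on $(0,0.62]$. Now apply Theorem~\ref{thmlin} if $n\ge Cks$ and Theorem~\ref{thmmain} otherwise.
\end{proof}

In particular, the bound $\max\{D_2,D_k\}$ fails for $(1+\eps)ks\le n\le(c_0-\eps)ks$ and large $k,s$.

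Theorem~\ref{thmlin} rests on the following structural result.

\begin{thm}\label{thmker}
Let $r\ge1$, $\ff\subset\binom{[n]}k$ and $\nu(\ff)\le s$. There is a family $\sss$ of non-empty sets of size at most $r$ such that $\nu(\sss)\le s$ and at most
$$\Big(\frac{20000\,r(s+1)k}n\Big)^{r+1}\binom nk$$
members of $\ff$ contain no member of $\sss$.
\end{thm}

For fixed $r<k$ the order of the error is best possible, as $\aaa_{r+1}$ shows (note that $\sss$ is covered by $rs$ elements). The case $s=1$ is a form of the theorem of Dinur and Friedgut \cite{DF}. Related approximations were obtained by Keller and Lifshitz \cite{KL} for bounded $s$, by Frankl and Kupavskii \cite{FKj} for shifted families, and by Keevash, Lifshitz, Long and Minzer \cite{KLLM}. The spread approximations of Kupavskii and Zakharov \cite{KZ} give such statements with an extra logarithmic factor. Our proof is elementary.

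Theorem~\ref{thmker} is proved in Section~\ref{secker}. For Theorem~\ref{thmmain} we pass from matchings to fractional covers and then to a tail inequality. For fixed $k$ this route to the Matching Conjecture goes back to \cite{AF} and was recently taken in \cite{CLZ,CSW}. Section~\ref{secfrac} carries out the first step for unbounded $k$, and Section~\ref{sectail} proves the tail inequality that corresponds to diversity. Theorems~\ref{thmlin} and~\ref{thmmain} are proved together in Section~\ref{secproof}. We argue by compactness and do not compute $C$ or $s_0$.

Throughout, $p:=k/n$ and $\ff(S):=\{F\setminus S:S\subset F\in\ff\}$. A {\it $q$-random} set contains each element independently with probability $q$.

\section{Random sets and kernels. Proof of Theorem~\ref{thmker}}\label{secker}

The first lemma says that a member of a dense family can be exchanged for one that lies almost entirely in a random set. Exchanges of this type are used in \cite{ALWZ,FKNP}. Here a single round leaves a remainder of bounded size.

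\begin{lem}\label{lemex}
Let $F$ be a random $k$-subset of $[n]$ with $\Pr[F=A]\le K/\binom nk$ for all $A$, and let $W$ be an independent $q$-random set. For any $\ell>0$ and any integer $r\ge0$ there is a random set $F'\subset F\cup W$ with the same distribution as $F$ such that
$$\Pr\big[|F'\setminus W|>r\big]\le K(k/\ell)^{r+1}+\Pr\big[|W\setminus F|<\ell\big].$$
\end{lem}
\begin{proof}
We may assume $k>r$. Put $\mu(A):=\Pr[F=A]$. For each $Y\subset[n]$, give weights $c_Y(A,B)\ge0$ to the unordered pairs $A,B\in\binom Yk$ with $|A\cap B|\le r$, subject to $\sum_Bc_Y(A,B)\le\mu(A)$, so that the total weight is maximum. Let $\bb_Y$ consist of the sets $A$ for which the constraint is strict. By maximality, $\bb_Y$ is $(r+1)$-intersecting. By Katona's shadow theorem \cite{Kat}, such a family is no larger than its $(k-r-1)$-shadow. Hence, for $|Y|\ge k+\ell$,
$$|\bb_Y|\le\binom{|Y|}{k-r-1}\le(k/\ell)^{r+1}\binom{|Y|}k.$$

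Given $F$ and $W$, put $Y:=F\cup W$. Let $F':=B$ with probability $c_Y(F,B)/\mu(F)$, and $F':=F$ with the remaining probability. The number $\omega(Y):=\Pr[A\cup W=Y]$ is the same for all $A\in\binom Yk$, so the symmetry of $c_Y$ shows that $F'$ has distribution $\mu$. If $F'\ne F$, then $F'\setminus W\subset F\cap F'$ has size at most $r$. Finally,
$$\Pr\big[F'=F,\ |W\setminus F|\ge\ell\big]\le\frac K{\binom nk}\sum_{|Y|\ge k+\ell}\omega(Y)|\bb_Y|\le K(k/\ell)^{r+1},$$
because $\sum_Y\omega(Y)\binom{|Y|}k=\binom nk$.
\end{proof}

We also need a simple relative of the concentration inequality of \cite{FKemc}.

\begin{lem}\label{lemcol}
Colour the elements of a finite set independently, each of the colours $1,\ldots,N$ having probability $q\le1/N$, where $N\ge2$. Let $W_1,\ldots,W_N$ be these colour classes. Then $\Var\sum_b\phi(W_b)\le2N\Var\phi(W_1)$ for every real function $\phi$.
\end{lem}
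\begin{proof}
The events $v\in W_1$ and $v\in W_2$ have correlation $-q/(1-q)$. Expanding $\phi$ in the $q$-biased orthonormal product basis, we get
$$\mathrm{Cov}(\phi(W_1),\phi(W_2))=\sum_{S\ne\emptyset}\Big(\frac{-q}{1-q}\Big)^{|S|}\hat\phi(S)^2\le\frac{\Var\phi(W_1)}{N-1}.\qedhere$$
\end{proof}

Theorem~\ref{thmker} follows from the next proposition with $t=s+1$ and $\delta=1/(10r)$.

\begin{prop}\label{propker}
Let $r,t\ge1$ be integers, $0<\delta\le1/(10r)$ and $\G\subset\binom{[n]}k$. There is a family $\sss$ of sets of size at most $r$ with the following properties.
\begin{itemize}
\item[(i)] At most $(2000\,tp/\delta)^{r+1}\binom nk$ members of $\G$ contain no member of $\sss$.
\item[(ii)] Suppose that $\sss$ contains the empty set or $t$ pairwise disjoint sets, and let $W$ be $\delta$-random. With probability at least $1/2$, there are $t$ pairwise disjoint members of $\G$ whose union has at most $rt$ elements outside $W$.
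\end{itemize}
\end{prop}
\begin{proof}
Put $N:=20t$, $q:=\delta/N$ and $\alpha:=100p/q=2000\,tp/\delta$. We may assume $\alpha<1$, since otherwise the empty family works. Let $\sss$ consist of those $S$ with $|S|\le r$ for which $\G(S)$ has a non-empty subfamily $\hh$ of density at least $\alpha^{r+1-|S|}$ in $\binom{[n]\setminus S}{k-|S|}$ and of maximum degree at most $q|\hh|$.

(i) We argue as in \cite{KZ}. Let $\G'$ be the family in question and suppose that $|\G'|>\alpha^{r+1}\binom nk$. Take a largest $S$ with $|S|\le r+1$ and $|\G'(S)|\ge q^{|S|}|\G'|$. Since $\binom{n-|S|}{k-|S|}\le p^{|S|}\binom nk$, the density of $\G'(S)$ exceeds $\alpha^{r+1-|S|}$. This forces $|S|\le r$, and then the choice of $S$ shows that $\hh=\G'(S)$ witnesses $S\in\sss$. This contradicts the definition of $\G'$.

(ii) Take pairwise disjoint $S_1,\ldots,S_t\in\sss$, possibly all empty, with witnesses $\hh_i$. Split $W$ at random into $q$-random colour classes $W_1,\ldots,W_N$.

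Fix $i$ and a colour $b$. Apply Lemma~\ref{lemex} on the ground set $[n]\setminus S_i$ to a uniform $F\in\hh_i$ and to $W_b\setminus S_i$, with $\ell=qn/4$ and with $r-|S_i|$ in place of $r$. The first term of the bound is at most $1/25$. The second is at most $4/99$ by Chebyshev's inequality, as $q(n-k)\ge\max\{99,2\ell\}$. Also, $F'$ meets $S_1\cup\dots\cup S_t$ with probability at most $rtq\le1/200$. Put $Z:=F'\setminus W_b$. Then the event
$$\Omega:=\big\{|Z|\le r-|S_i|\ \text{ and }\ F'\cap(S_1\cup\dots\cup S_t)=\emptyset\big\}$$
has probability at least $9/10$. Put $z_v:=\Pr[\Omega,\ v\in Z\mid W_b]$. We have $\sum_vz_v\le r$, and $z_v\le q$ because $Z\subset F$. Say that $b$ {\it suits} $i$ if
$$\Pr[\Omega\mid W_b]\ge1/2\qquad\text{and}\qquad\sum_{v\in W}z_v\le1/5.$$

The first condition fails with probability at most $1/5$. By Lemma~\ref{lemcol}, it fails for at least $N/2$ colours with probability less than $5/N$. Given $W_b$, the sum in the second condition has mean at most $r\delta\le1/10$ and variance at most $q/10$, since $z_v=0$ on $W_b$. So the second condition fails with probability at most $10q$, and it fails for at least $N/4$ colours with probability at most $40q\le4/N$. Hence, with probability at least $1-9t/N>1/2$, every $i$ is suited by more than $t$ colours.

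In that case choose distinct colours $b_i$ suiting $i$. For $i=1,\ldots,t$ in turn, choose an outcome in $\Omega$, given $W_{b_i}$, whose set $Z$ avoids $W$ and the sets $Z$ chosen earlier. This is possible since $1/2-1/5-rtq>0$. The resulting sets $S_i\cup F'$ are as required.
\end{proof}

\section{Fractional covers}\label{secfrac}

We use Kahn's form \cite{Kahn} of the Frankl--R\"odl--Pippenger theorem. Let $y$ be a fractional matching in a hypergraph with edges of bounded size, and suppose that every pair of vertices lies in edges of total weight $o(1)$. Then the hypergraph has a matching of size at least $(1-o(1))\sum_Ay(A)$. The proof below reduces a family of unbounded uniformity to this setting. We write $w(F):=\sum_{v\in F}w(v)$.

\begin{prop}\label{propfrac}
Let $k,s\to\infty$ and $ks/n\to\lambda\in(0,1)$. If $\ff\subset\binom{[n]}k$ and $\nu(\ff)\le s$, then there is $w:[n]\to[0,1]$ such that $w([n])\le(1+o(1))s$ and $w(F)\ge1$ for all but $o\big(\binom nk\big)$ members $F\in\ff$.
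\end{prop}
\begin{proof}
Fix $\eps\in(0,1)$ with $(1+\eps)^2\lambda<1$. Implicit constants depend on $\eps$ and $\lambda$. Suppose that for every $w\ge0$ of total weight $(1+\eps)s$ at least $\eps\binom nk$ members satisfy $w(F)<1$. It suffices to deduce that $\nu(\ff)>s$ for large $k,s$.

Put $N:=\lfloor(1+\eps)s\rfloor$, $q:=(1+\eps)p$ and $\rho:=1-Nq=\Omega(1)$. By the minimax theorem there is a random $F\in\ff$ with
$$\Pr[F=A]\le\frac1{\eps\binom nk}\ \text{ for all }A,\qquad\Pr[v\in F]\le\frac1N\ \text{ for all }v.$$
Apply Lemma~\ref{lemex} with $\ell=(1+\eps/2)k$ and a large constant $r$, so that $Z:=F'\setminus W$ satisfies $\Pr[|Z|>r]\le\eps/10$. Put
$$H:=\big\{v:\Pr[v\in Z,\ |Z|\le r]>\rho/N\big\}.$$
Then $|H|\le rN/\rho$ and $\E|F'\cap H|\le r/\rho$. Put $B:=Z\cup(F'\cap H)$ and $V:=W\setminus H$. For a large constant $r'$, the event $\Gamma:=\{|Z|\le r,\ |B|\le r'\}$ has probability at least $1-\eps/5$. Define
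$$x_V(A):=\Pr[\Gamma,\ B=A\mid V],\qquad\psi_v(V):=\sum_{A\ni v}x_V(A),\qquad\psi_{uv}(V):=\sum_{A\ni u,v}x_V(A).$$
If $x_V(A)>0$, then $A\cap V=\emptyset$ and $A\cup V$ contains a member of $\ff$. The set $B$ is contained in $F\cup(W\cap H)$, which is independent of $V$. Therefore, for all $V$ and all $u\ne v$,
\begin{equation}\label{eqpsi}
\psi_v(V)=O(p),\qquad\psi_{uv}(V)=O(p^2).
\end{equation}

Colour $[n]\setminus H$ at random into classes $V_0,V_1,\ldots,V_N$ with probabilities $\rho,q,\ldots,q$. Put $\zeta_v:=1$ for $v\in H$, $\zeta_v:=(1-q)/\rho$ for $v\in V_0$, and $\zeta_v:=0$ otherwise. Given $V_b$, where $b\ge1$, the variables $\zeta_v$ with $v\notin V_b$ are independent and bounded, and have mean $1$. Consider a hypergraph whose vertices are the elements of $[n]$ and $N$ new vertices, one for each colour $b\ge1$. Give the edge $A\cup\{b\}$ the weight $x_{V_b}(A)\prod_{v\in A}\zeta_v$. An edge of positive weight has $A\subset H\cup V_0$, so a matching of such edges yields a matching of the same size in $\ff$. By \eqref{eqpsi} and $Np\le1$, every pair of vertices carries weight $O(p)$. The expected total weight is $N\Pr[\Gamma]$.

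It remains to control the {\it load} of a vertex, that is, the total weight of the edges through it. Given $V_b$, the load of $b$ has mean at most $1$ and variance $O(\sum_v\psi_v(V_b)^2)=O(p)$. The load of $v\in[n]$ is $\zeta_vL_v$, where
$$L_v:=\sum_b\sum_{A\ni v}x_{V_b}(A)\prod_{u\in A\setminus\{v\}}\zeta_u,\qquad\E L_v=N\Pr[\Gamma,\ v\in B].$$
For $v\in H$ we have $\E L_v\le N\Pr[v\in F']\le1$. For $v\notin H$ we have $\E L_v\le\rho$ and $\zeta_v\le1/\rho$. Moreover, $\sum_v\E L_v=O(N)$.

Write the $b$-th summand of $L_v$ as $\psi_v(V_b)+\xi_b$. By Lemma~\ref{lemcol} and \eqref{eqpsi}, $\Var\sum_b\psi_v(V_b)=O(p\,\E L_v)$. Further,
$$\E[\xi_b^2\mid V_b]=O\Big(\sum_{u\ne v}\psi_{uv}(V_b)^2\Big)=O\big(p^2\psi_v(V_b)\big),$$
and so $\E(\sum_b\xi_b)^2\le N^2\E\xi_1^2=O(p\,\E L_v)$. Thus $\Var L_v=O(p\,\E L_v)$.

By the inequality $a-c\le a^2/(4c)$ for $c>0$, the total amount by which the loads exceed $1+\eps/10$ has expectation $O(pN)=o(N)$. Remove this much weight and divide by $1+\eps/10$. For some colouring this gives a fractional matching of weight at least $(1-3\eps/10-o(1))N$. As $(1-3\eps/10)(1+\eps)>1$, Kahn's theorem gives $\nu(\ff)>s$.
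\end{proof}

\section{A tail inequality for Poisson sums}\label{sectail}

A {\it Poisson multiset} $\Pi$ on a finite set $Y\subset(0,1]$ contains independent Poisson numbers of copies of the elements of $Y$. We write $\Sigma(\Pi)$ for the sum of its elements.

\begin{thm}\label{thmtail}
Fix $\lambda\in(0,1)$.
\begin{itemize}
\item[(i)] If $x>1$ and $\E\Sigma(\Pi)\le\lambda(x-1)$, then $\Pr[\Sigma(\Pi)\ge x]\le M(\lambda)$.
\item[(ii)] Consider a sequence of pairs $(\Pi,x)$ with $x\to x_0\in(1,\infty)$ such that
$$\E\Sigma(\Pi)\le(\lambda+o(1))(x-1)\quad\text{and}\quad\Pr[\Sigma(\Pi)\ge x]\ge M(\lambda)-o(1).$$
Then $x_0$ is an integer. Moreover, for each fixed $\xi>0$ the expected number of elements of $\Pi$ larger than $1-\xi$ is at least $(x_0-1)\lambda-o(1)$.
\end{itemize}
\end{thm}

Part (i) is sharp, as one sees by taking $Y=\{1\}$ and a suitable integer $x$.

Let $E,E_1,E_2,\ldots$ be independent exponential variables of mean $1$. Let $g$ be the density of a non-empty finite sum $\sum y_iE_i$ with $y_i>0$, and let $G$ be its distribution function. We write $g_y$ and $G_y$ for the result of adding a further independent summand $yE$, and we iterate this notation. Comparing Laplace transforms, one gets the following identities on $(0,\infty)$:
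\begin{equation}\label{eqid}
G-G_y=yg_y,\qquad g-g_y=yg_y',\qquad\frac{\partial G}{\partial y_i}=-g_{y_i},\qquad tg(t)=\sum_iy_ig_{y_i}(t).
\end{equation}
The density $g$ is log-concave, so $g_y(t)/g(t)=\E g(t-yE)/g(t)$ is non-decreasing in $t$. That is, $g_y(t-u)g(t)\le g(t-u)g_y(t)$ for $u\ge0$. Averaging over $u=zE$ gives
\begin{equation}\label{eqtp}
g\,g_{yz}\le g_y\,g_z.
\end{equation}

For a sequence $\bx=(x_1,x_2,\ldots)$ in $Y$ and $t\ge0$, let $\bx(t)$ be the random multiset $\{x_1,\ldots,x_i\}$, where $i$ is the largest index with $x_1E_1+\dots+x_iE_i\le t$. The next lemma is a Poisson version of the comparison with chains that Vlassis and Thomas \cite{VT} use to prove Gaffke's conjecture, and the idea of inserting one term is theirs. We give a full proof.

\begin{lem}\label{lemchain}
Let $\tau:=\E\Sigma(\Pi)$. For every bounded function $f$ on multisets, $\E f(\Pi)\le\sup_{\bx}\E f(\bx(\tau))$.
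\end{lem}
\begin{proof}
The sizes of $\Pi$ and $\bx(\tau)$ are tight, uniformly in $\bx$. So we may assume that $f$ vanishes on all sufficiently large multisets. Then $\Psi(t,f):=\sup_{\bx}\E f(\bx(t))$ is a maximum of finitely many functions. For $y\in Y$, let $P_uf(A)$ be the expected value of $f$ after adding $\mathrm{Poisson}(u/y)$ copies of $y$ to $A$. We claim that $\Psi(t,P_{T-t}f)$ is non-decreasing in $t\in[0,T]$. Since $\Psi(0,f)=f(\emptyset)$, the lemma follows by applying the claim to the elements of $Y$ one after another.

Fix $t\in(0,T)$, put $h:=P_{T-t}f$ and let $\bx$ attain $\Psi(t,h)$. Let $g^i$ and $G^i$ be the density and the distribution function of $x_1E_1+\dots+x_iE_i$, evaluated at $t$. Put
$$h_i:=h(\{x_1,\ldots,x_i\}),\quad h_i^+:=h(\{x_1,\ldots,x_i,y\}),\quad d_i:=x_i(h_{i-1}^+-h_{i-1})-y(h_i-h_{i-1}).$$
Only finitely many $d_i$ are non-zero. We have $\E h(\bx(t))=h_0+\sum_{i\ge1}(h_i-h_{i-1})G^i$, and $\bx(t)$ has size $i-1$ with probability $x_ig^i$. Hence
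\begin{equation}\label{eqder}
\frac d{dt}\,\E\,(P_{T-t}f)(\bx(t))=-\frac1y\sum_{i\ge1}g^id_i.
\end{equation}
Now insert $y$ into $\bx$ just before $x_l$. For each $i\ge l$, the probability that $x_i$ is included drops by $G^i-G^i_y=yg^i_y$, and the multiset $\{x_1,\ldots,x_{i-1},y\}$ occurs with probability $x_ig^i_y$. So the expectation of $h$ changes by $\sum_{i\ge l}g^i_yd_i$. By the choice of $\bx$, this is at most $0$ for every $l\ge1$. By \eqref{eqtp}, the positive ratios $g^i/g^i_y$ are non-decreasing in $i$, and Abel summation gives $\sum_ig^id_i\le0$. Thus \eqref{eqder} is non-negative. The continuous function $\Psi(t,P_{T-t}f)$ therefore has a non-negative right derivative on $(0,T)$, which proves the claim.
\end{proof}

For $\by\in[0,1]^d$, put $|\by|:=\sum y_i$ and
$$Q_\lambda(\by):=\Pr\Big[\sum y_iE_i\le\lambda(|\by|-1)\Big].$$
This is a continuous function of $(\lambda,\by)$. It vanishes for $|\by|\le1$ and equals $\pi_j(\lambda)$ on $0/1$ vectors with $j\ge2$ ones. Part (i) below is an instance of the Schur convexity studied in \cite{BD}.

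\begin{lem}\label{lemvert}
Let $0<\lambda<1$ and $d\ge2$.
\begin{itemize}
\item[(i)] If $y_1+y_2\le1$, then replacing $(y_1,y_2)$ by $(y_1+y_2,0)$ does not decrease $Q_\lambda$.
\item[(ii)] The maximum of $Q_\lambda$ on $[0,1]^d$ is attained only at $0/1$ vectors. In particular, $Q_\lambda\le M(\lambda)$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume $|\by|>1$ and ignore zero entries. Let $g$ be the density of $\sum y_iE_i$. We first show that
\begin{equation}\label{eqmode}
g'(t)>0\qquad\text{for }0<t<|\by|-1.
\end{equation}
There are at least two summands, so the smallest point $t^*$ at which $g$ is maximum is positive. Differentiating the last identity in \eqref{eqid} gives $g+tg'=\sum_i(g-g_{y_i})$. At $t^*$ we have $g'=0$, and all the summands are non-negative. Hence, at this point,
$$(|\by|-t^*)g=\sum_iy_i(g-g_{y_i})\le\sum_i(g-g_{y_i})=g.$$
So $t^*\ge|\by|-1$, and \eqref{eqmode} follows by log-concavity. From now on all densities are evaluated at $\lambda(|\by|-1)$.

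(i) Say $y_1\ge y_2$, and move mass from $y_2$ to $y_1$. By \eqref{eqid}, the derivative of $Q_\lambda$ is $g_{y_2}-g_{y_1}=(y_1-y_2)g'_{y_1y_2}$. It is non-negative by \eqref{eqmode}, applied to the vector $(\by,y_1,y_2)$.

(ii) Suppose that a maximum point has an entry $y\in(0,1)$. The derivative with respect to this entry is $\lambda g-g_y$, so $g_y=\lambda g$. By \eqref{eqid}, the second derivative is
$$\lambda^2g'-2\lambda g_y'+2g_{yy}'=\lambda^2g'+\frac2y(\lambda g_y-g_{yy}).$$
Here $g'>0$ by \eqref{eqmode}, and $g_{yy}\le g_y^2/g=\lambda g_y$ by \eqref{eqtp}. So the second derivative is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtail}]
Put $\tau:=\E\Sigma(\Pi)$ and $\lambda':=\max\{\lambda,\tau/(x-1)\}$. Let $\mathcal U$ be the collection of multisets with sum at least $x$. Given $\bx$, take its shortest initial segment with sum at least $x$, and decrease the last term to get a vector $\by$ with $|\by|=x$. Then $\Pr[\bx(\tau)\in\mathcal U]\le Q_{\lambda'}(\by)$. Part (i) follows from Lemmas~\ref{lemchain} and~\ref{lemvert}(ii).

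For (ii), merge pairs of positive entries of $\by$ that are both at most $1/4$, for as long as possible. Up to zero entries, the result is a vector $\by^*\in[0,1]^d$ with $d:=\lceil4x_0\rceil+2$. It has the same entries above $1/2$ as $\by$. By Lemma~\ref{lemvert}(i) and uniform continuity,
\begin{equation}\label{eqU}
\Pr[\bx(\tau)\in\mathcal U]\le Q_\lambda(\by^*)+o(1)\qquad\text{uniformly in }\bx.
\end{equation}
Fix $\xi\in(0,1/2)$, and call $\bx$ {\it close} if the $\ell_1$-distance from $\by^*$ to $\{0,1\}^d$ is less than $\xi$. By Lemma~\ref{lemvert}(ii) there is a constant $c\in(0,1)$ such that $Q_\lambda(\by^*)\le M(\lambda)-c$ unless $\bx$ is close. By Lemma~\ref{lemchain} and \eqref{eqU}, some $\bx$ is eventually close. So $x$ is within $\xi$ of an integer. As $\xi$ is arbitrary, $j:=x_0$ is an integer.

Let $\bb$ be the collection of multisets with at least $j$ elements larger than $1-\xi$, and put $f:=1_{\mathcal U}-c1_{\bb}$. If $\bx$ is close, then $\bx(\tau)\in\mathcal U$ implies $\bx(\tau)\in\bb$. Hence \eqref{eqU} gives $\E f(\bx(\tau))\le(1-c)M(\lambda)+o(1)$ for every $\bx$, close or not. By Lemma~\ref{lemchain},
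$$\Pr[\Pi\in\bb]\ge M(\lambda)-o(1)\ge\pi_j(\lambda)-o(1).$$
The number of elements of $\Pi$ larger than $1-\xi$ is Poisson, so its mean is at least $(j-1)\lambda-o(1)$.
\end{proof}

\section{Families of maximum diversity. Proof of Theorems~\ref{thmlin} and~\ref{thmmain}}\label{secproof}

Suppose that one of the two theorems fails. After passing to a subsequence, we get parameters $n,k,s$ and families $\ff$ with $\nu(\ff)\le s$ of one of the following kinds.
\begin{itemize}
\item[(I)] $ks/n\to0$, $\gamma_s(\ff)\ge D_2$, and $\ff$ lies in no copy of $\aaa_2$. Here $s$ is constant or tends to infinity.
\item[(II)] $k,s\to\infty$, $ks/n\to\lambda\in(0,1)$, $\gamma_s(\ff)\ge\max_jD_j$, and $\ff$ lies in no copy of any $\aaa_j$.
\end{itemize}
Asymptotic notation refers to this sequence. In both cases $p\to0$. If $s$ is constant, a set of size $o(s)$ is eventually empty.

For a fixed $j\ge2$, with $j=2$ in case (I), put
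$$m:=j(s+1)-1,\qquad u:=\binom{m-s}{j-1}\binom{n-m}{k-j}.$$
In both cases $\binom{n-m}{k-j}=\Theta\big(p^j\binom nk\big)$ and $(sp)^{j-2}=\Theta(1)$. It follows that
\begin{equation}\label{eqscale}
u=\Theta\Big(sp^2\binom nk\Big),\qquad\binom{m-s}j\binom{n-m}{k-j}=\Theta(su),\qquad D_j=\Theta(su),
\end{equation}
and that each element of $[m]$ has degree $O(u)$ in $\aaa_j$.

\subsection{Approximate structure}

\begin{lem}\label{lemappr}
Along a subsequence, there are a fixed $j\ge2$ (equal to $2$ in case {\rm(I)}), an $m$-set $X_0$ and a set $U$ of size $o(s)$ such that all but $o(D_j)$ members of $\ff(\bar U)$ have at least $j$ elements in $X_0$.
\end{lem}
\begin{proof}
{\sc Case (I).} Here $D_2=(1+o(1))\binom{s+1}2\binom{n-2}{k-2}$. Apply Theorem~\ref{thmker} with $r=2$. The error is $O\big((sp)^3\binom nk\big)=o(D_2)$. Let $U_1$ be the union of the singletons in $\sss$. The pairs of $\sss$ form a graph on $[n]\setminus U_1$ with matching number at most $s-|U_1|$. By the Tutte--Berge formula, we can delete a set $U_2$ from it so that the remaining components $K_1,K_2,\ldots$, ordered by decreasing size, satisfy
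$$|U_1|+|U_2|+\sum_is_i\le s,\qquad\text{where }s_i:=\lfloor|K_i|/2\rfloor.$$
Let $R$ consist of $U_1$, $U_2$ and $s_i$ elements of each $K_i$. Then
$$D_2\le|\ff(\bar R)|\le\sum_i\binom{s_i+1}2\binom{n-2}{k-2}+o(D_2)\le\frac{s(s_1+1)}2\binom{n-2}{k-2}+o(D_2),$$
and so $s_1=s-o(s)$. Take for $X_0$ any $(2s+1)$-set containing $K_1$, and for $U$ the union of $U_1$, $U_2$ and all $K_i$ with $i\ge2$ and $s_i\ge1$.

{\sc Case (II).} Take $w$ from Proposition~\ref{propfrac}. Let $R$ consist of the $s$ heaviest elements, and let $a$ be the least weight in $R$. We may assume that $a\to a_0$. The weights outside $R$ are at most $a$, and their sum is at most $(1-a+o(1))s$. Since $\binom{n-s}k=\Theta\big(\binom nk\big)$ and $|\ff(\bar R)|\ge\max_jD_j$, a uniform $k$-subset $F$ of $[n]\setminus R$ satisfies
$$\Pr[w(F)\ge1]\ge M(\lambda)-o(1).$$
We have $\E w(F)\le\lambda(1-a)+o(1)$ and $\Var w(F)\le a\,\E w(F)$. So Markov's inequality gives $a_0<1$, and Chebyshev's gives $a_0>0$.

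Give each $v\notin R$ an independent $\mathrm{Poisson}(p')$ multiplicity. As $k\to\infty$ and $p\to0$, we can choose $p'=(1+o(1))p$ so that at least $k$ multiplicities are positive with probability $1-o(1)$. On this event we may choose $F$ among the corresponding elements. Thus Theorem~\ref{thmtail}(ii) applies to the multiset of the non-zero values $w(v)/a$, with $x=1/a$. We get $a_0=1/j$ for an integer $j\ge2$. We also get, for each $\xi>0$, at least $(j-1-o(1))s$ elements outside $R$ of weight more than $(1-\xi)a$.

Let $X_0$ consist of the $m$ heaviest elements. All but $o(s)$ of them have weight at least $1/j-o(1)$, while $w([n])\le(1+o(1))s$. Hence $w':=|w-\frac1j1_{X_0}|$ has total weight $o(s)$. If $w(F)\ge1$ and $|F\cap X_0|<j$, then $w'(F)\ge1/j$. By Markov's inequality, only $o\big(\binom nk\big)=o(D_j)$ sets have this property. So we can take $U=\emptyset$.
\end{proof}

\subsection{Choosing the core}

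For $X\subset[n]$ and $v\in[n]$, let $d_v(X)$ be the proportion of members of $\ff$ among the $k$-sets $F\ni v$ with $|F\cap(X\setminus\{v\})|=j-1$.

Let $R'$ be a random subset of $X_0$ of size $s-|U|$. There are $(1+o(1))D_j$ $k$-sets that avoid $R'$ and have at least $j$ elements in $X_0$. By Lemma~\ref{lemappr} and $\gamma_s(\ff)\ge D_j$, all but $o(D_j)$ of them lie in $\ff$. A set with exactly $j$ elements in $X_0$ avoids $R'$ with probability $\Omega(1)$. Hence all but a $o(1)$ proportion of such sets lie in $\ff$. In other words, the average of $d_v(X_0)$ over $v\in X_0$ is $1-o(1)$.

Call $v\in[n]$ {\it good} if $d_v(X_0)\ge1/10$. Form $X$ by taking the good elements of $X_0$ and adding further good elements until $|X|=m$ or none is left. Then $|X\triangle X_0|=o(s)$, and in particular
$$h:=m-|X|=o(s).$$
A random set from the definition of $d_v(X)$, or of $d_v(X_0)$, avoids $(X\triangle X_0)\setminus\{v\}$ with probability $1-o(1)$. So $d_v(X)=d_v(X_0)+o(1)$ uniformly in $v$. We call $|F\cap X|$ the {\it type} of a $k$-set $F$. We have shown the following.
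\begin{itemize}
\item[(a)] The proportion $\beta$ of sets of type $j$ that are not in $\ff$ is $o(1)$.
\item[(b)] $d_v(X)\ge1/10-o(1)$ for all $v\in X$.
\item[(c)] If $h\ge1$, then $d_v(X)\le1/10+o(1)$ for all $v\notin X$.
\end{itemize}

Next we show that matchings of sets of type $j$ can use up what is left of $X$ after any small deletion. In case (I), put $\delta:=1/10$, $N:=\lceil s/\sqrt{sp}\,\rceil$ and $q:=1/(2N)$. In case (II), fix $\delta\in(0,1/10]$ with $(1+\delta)^2\lambda+\delta<1$, and put $N:=\lceil(1+\delta)s\rceil$ and $q:=(1+\delta)p$. Independently, give each element colour $0$ with probability $\delta$, each of the colours $1,\ldots,N$ with probability $q$, and otherwise no colour. Let $W$ be the class of colour $0$. For $b\ge1$, let $W_b$ be the set of elements of $[n]\setminus X$ of colour $b$. In both cases $N\to\infty$, $N\ge(1+\delta)s$ and $\Pr[|W_b|\ge k]\to1$.

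\begin{lem}\label{lemabs}
With probability $1-o(1)$ the following holds. For every $T\subset X$ with $|T|\le j(h+1)$ and every $I\subset[N]$ with $|I|\le h+1$, the set $(X\setminus T)\cup\bigcup_{b\in[N]\setminus I}W_b$ contains $\lfloor|X\setminus T|/j\rfloor$ pairwise disjoint members of $\ff$.
\end{lem}
\begin{proof}
For $J\in\binom Xj$ and $b\in[N]$, call $(J,b)$ an {\it edge} if $J\subset F\subset J\cup W_b$ for some $F\in\ff$. For $v\in X$, let $\phi_v(W_b)$ be the proportion of the sets $J\ni v$ for which $(J,b)$ is an edge. Then $\E\phi_v\ge d_v(X)-o(1)$. By (a), $\sum_v\Var\phi_v\le\sum_v\E(1-\phi_v)=o(s)$. By Markov's inequality, with probability $1-o(1)$ all but a $o(1)$ proportion of the pairs $(J,b)$ are edges. By (b) and Lemma~\ref{lemcol}, the probability that $\sum_b\phi_v(W_b)<N/20$ for some $v\in X$ is $O(\sum_v\Var\phi_v/N)=o(1)$. Fix a colouring for which neither exceptional event occurs.

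Choose $\eta\to0$ slowly. Call $J$ {\it dense} if it forms an edge with at least $(1-\eta)N$ colours. Call $v\in X$ {\it typical} if at least a $1-\eta$ proportion of the sets $J\ni v$ are dense. All but $o(s)$ elements are typical. We need $\lfloor|X\setminus T|/j\rfloor\le s$ edges with disjoint sets $J\subset X\setminus T$ and distinct colours outside $I$. If $s$ is constant, then every $J$ is dense and this is immediate.

Let $s\to\infty$. First cover the atypical elements of $X\setminus T$ greedily by edges. At each step only $o(s)$ elements and $o(N)$ colours are unavailable. They exclude a $o(1)$ proportion of the pairs $(J,b)$ through the element to be covered, while at least $1/20$ of these pairs are edges. Then discard fewer than $j$ elements, so that the number $m'$ of the remaining ones is divisible by $j$. The dense sets form a $j$-graph on them with minimum degree $(1-o(1))\binom{m'-1}{j-1}$. By a theorem of Daykin and H\"aggkvist \cite{DH}, minimum degree $(1-1/j)\binom{m'-1}{j-1}$ already guarantees a perfect matching. Its members can be given new distinct colours greedily, since $(1-\eta)N-|I|>s$.
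\end{proof}

\subsection{The exact bound}

Let $\ee$ be the family of members of $\ff$ of type less than $j$. It is non-empty, because $\ff$ lies in no copy of $\aaa_j$. We show that $\gamma_s(\ff)<D_j$, which is a contradiction.

\medskip
{\sc Case 1. $h\ge1$.} In this case $s\to\infty$. Let $\ee_1$ and $\ee_2$ consist of the members of type $j-1$ and of type at most $j-2$, respectively. For $i=1,2$, apply Proposition~\ref{propker} to $\ee_i$ with $r=1$ and $t=\lfloor h/i\rfloor+1$.

Suppose that the hypothesis of its part (ii) holds. Then some colouring satisfies both the conclusion of (ii) and that of Lemma~\ref{lemabs}. So there are $t$ disjoint members of $\ee_i$ whose union meets at most $t\le h+1$ of the sets $W_b$. Let $T$ be the intersection of this union with $X$. Since $it\ge h+1$,
$$|X\setminus T|\ge j(s+1)-1-h-(j-i)t\ge j(s+1-t).$$
Lemma~\ref{lemabs} supplies $s+1-t$ further disjoint members, contradicting $\nu(\ff)\le s$.

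Hence $\sss$ consists of fewer than $t$ singletons. That is, there is a set $U_i$ with $|U_i|\le h/i$ and, by \eqref{eqscale},
$$|\ee_i(\bar U_i)|=O\Big(h^2p^2\binom nk\Big)=O(h^2u/s)=o(hu).$$
Choose an $s$-set $R$ with $U_2\cup(U_1\cap X)\subset R\subset U_2\cup X$. By (c), the degree in $\ee_1$ of an element outside $X$ is at most
$$\Big(\frac1{10}+o(1)\Big)\binom{|X|}{j-1}\binom{n-|X|-1}{k-j}=\Big(\frac1{10}+o(1)\Big)\Big(\frac j{j-1}\Big)^{j-1}u\le0.3\,u.$$
Therefore $|\ee(\bar R)|\le(0.3+o(1))hu$.

Let $g(b)$ be the number of $k$-subsets of $[n]\setminus R$ with at least $j$ elements in a fixed $b$-subset of $[n]\setminus R$. Then $g(m-s)=D_j$, and for $b=m-s-o(s)$ we have
$$g(b+1)-g(b)=\binom b{j-1}\binom{n-s-b-1}{k-j}=(1+o(1))u.$$
Since $|X\setminus R|\le m-h-s+|U_2|\le m-s-h/2$, we conclude that
$$|\ff(\bar R)|\le g(|X\setminus R|)+|\ee(\bar R)|\le D_j-(0.2-o(1))hu<D_j.$$

{\sc Case 2. $h=0$.} For $T\subset X$ with $|T|<j$, put $\ee_T:=\{F\setminus X:F\in\ff,\ F\cap X=T\}$, and let $e_T$ be its density in $\binom{[n]\setminus X}{k-|T|}$. Let $W^*$ be a uniform subset of $[n]\setminus X$ of size $\lceil\delta(n-m)/2\rceil$, and let $\theta_T$ be the probability that $W^*$ contains a member of $\ee_T$.

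We have $|X\setminus T|\ge js$. So $W$ contains no member of $\ee_T$ whenever the conclusion of Lemma~\ref{lemabs} holds. As $|W\setminus X|\ge|W^*|$ with probability $1-o(1)$, we get $\theta_T=o(1)$ uniformly in $T$.

Let $L$ be the largest integer with $(\delta/2)^L(n-m)\ge8k$, so that $L=\Theta(\log(1/p))$. By Chebyshev's inequality, the intersection of $L$ independent copies of $W^*$ has at least $k$ elements with probability at least $1/2$. By symmetry, it contains a member of $\ee_T$ with probability at least $e_T/2$. When it does, so does each of the $L$ copies. Since $\theta_T=o(1)$, we obtain
\begin{equation}\label{eqeT}
e_T\le2\theta_T^L\le p^3\theta_T.
\end{equation}

Fix $i<j$. There is room for an $i$-set $T\subset X$, a set of size $|W^*|$ outside $X$, and $s$ sets of type $j$, all pairwise disjoint. Apply to this configuration a uniform permutation that preserves $X$. If the second set contains a member of $\ee_T$, then one of the $s$ sets of type $j$ is not in $\ff$. So the average of $\theta_T$ over $T\in\binom Xi$ is at most $s\beta$. Summing \eqref{eqeT} and using \eqref{eqscale}, we get
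$$0<|\ee|\le p^3s\beta\binom nk=O(p\beta u).$$
In particular, $\beta>0$. For a uniform $R\in\binom Xs$, \eqref{eqscale} now gives
$$\E|\ff(\bar R)|\le D_j-\beta\binom{m-s}j\binom{n-m}{k-j}+|\ee|\le D_j-\Omega(\beta su)+O(p\beta u)<D_j.$$
This completes the proof of Theorems~\ref{thmlin} and~\ref{thmmain}.\qed

\section{Open problems}

Theorem~\ref{thmmain} does not cover bounded $k$, which would require a binomial analogue of Theorem~\ref{thmtail}. Nor does it cover the window $n=(1+o(1))ks$, where the best $j$ is unbounded.

\begin{prb}
Is there an absolute $s_0$ such that $\nu(\ff)\le s$ implies $\gamma_s(\ff)\le\max_jD_j$ for all $s\ge s_0$, $k\ge2$ and $n\ge k(s+1)$?
\end{prb}

Huang's examples \cite{Hu} show that $s_0=1$ is not possible.

\begin{prb}
What is the least function of $r$ that can replace $20000\,r$ in Theorem~\ref{thmker}?
\end{prb}

\end{document}
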